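# An elementary proof of the blowup formulae of Li and Qin

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The $S$-duality conjecture led Vafa and Witten [V-W] to predict that blowing up a point multiplies the generating series for the Euler characteristics of instanton moduli spaces by a universal factor. Yoshioka [Yos] had found such a factor for point counts over finite fields. For complex surfaces, Li and Qin proved in [L-Q1] that universal factors exist for virtual Hodge polynomials, and they computed these factors in [L-Q2]. This paper gives short direct proofs of their two formulae. The existence of the factors is not assumed: it comes out of the computation.

We use the notation of [L-Q2]. Let $X$ be a smooth, simply connected, complex projective surface, and let $\phi:\widetilde X\to X$ be its blowup at $x_0$, with exceptional curve $E$. Choose divisors $c_1$ and $H$ on $X$ with $H$ ample and $H\cdot c_1$ odd. Put $\tilde c_1=\phi^*c_1-aE$, where $a\in\{0,1\}$. The Gieseker and Uhlenbeck spaces in rank $2$ are denoted by $\mathfrak M^G_H(c_1,n)$ and $\mathfrak M^U_H(c_1,n)$. On $\widetilde X$, the spaces for the polarization $H_r=r\phi^*H-E$ do not depend on $r\gg0$, and they carry the subscript $H_\infty$.

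Write $e(Y)=e(Y;x,y)$ for the virtual Hodge polynomial, put $t=xy$, and set
$$G=\sum_n e(\mathfrak M^G_H(c_1,n))\,q^{n-c_1^2/4},\qquad \widetilde G_a=\sum_n e(\mathfrak M^G_{H_\infty}(\tilde c_1,n))\,q^{n-\tilde c_1^2/4}.\tag{1.1}$$
Define $U$ and $\widetilde U_a$ in the same way from the Uhlenbeck spaces. The results of Li and Qin are as follows.

**Theorem 1.2.** *We have $\widetilde G_a=q^{1/12}\,\widetilde{\widetilde Z}_a\cdot G$, where*
$$\widetilde{\widetilde Z}_a=\frac{\sum_{n\in\mathbb Z}t^{\frac{(2n+a)^2-(2n+a)}2}q^{\frac{(2n+a)^2}4}}{\big[q^{1/24}\prod_{n\ge1}(1-t^{2n}q^n)\big]^2}.$$

**Theorem 1.3.** *Suppose, as in* [L-Q2]*, that the locally free sheaves are dense in each of the Gieseker spaces in* (1.1)*. Then $\widetilde U_a=q^{1/12}\,\widetilde Z_a\cdot U$, where*
$$\widetilde Z_a=\frac1{q^{1/12}(1-tq)}\sum_{\substack{k\ge0\\ k\equiv a\ (2)}}t^{k(k+1)/2}q^{k^2/4}\big(\Pi_k+t^{-1}\Pi_{k-1}\big).$$
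*Here $\Pi_k=\prod_{j=1}^k\frac{1-t^{2j-2}q^j}{1-t^{2j}q^j}$, with $\Pi_0=1$ and $\Pi_{-1}=0$.*

The proof of Theorem 1.2 in [L-Q2] uses the universality theorem of [L-Q1] to reduce to a ruled surface. It then applies Göttsche's wall-crossing formula and the Göttsche–Soergel formula for Hilbert schemes. Nakajima and Yoshioka [N-Y1, N-Y2] treat all ranks by reducing to framed sheaves and studying torus fixed points. None of these tools is needed here. Apart from general facts about stable sheaves, Theorem 1.2 will follow from one double count on $X$, the $q$-binomial theorem, and Bogomolov's inequality.

The closest earlier work is that of Jiang, Li and Zhao [J-L-Z], which builds on [N-Y2]. The pairs that we count form the incidence varieties of [N-Y2, Theorem 4.1]. There they are identified with moduli spaces of perverse coherent sheaves, which stabilize to the Gieseker spaces of $\widetilde X$ [N-Y2, Proposition 3.37]. The plan of comparing their two Grassmannian projections and passing to a limit appears in [J-L-Z]. It is carried out there with derived Grassmannians and Clifford algebras, and it yields an action of an affine Lie algebra. For Hodge cohomology, that paper assumes that $K_X$ is trivial or that $K_X\cdot H<0$.

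We simplify both steps. The comparison becomes a one-line identity, valid for singular moduli spaces. The limit is found directly from a minimal free resolution, so the moduli theory of perverse sheaves and its wall-crossing are not needed.

Several local ingredients also have precedents. The relation (2.3) between generators and extensions is familiar from [E-L]. Lemmas 2.6 and 2.7 are geometric forms of facts about contracted ideals and modules, due to Zariski and Kodiyalam (see [Kod]). In rank one, the strata defined by the number of generators are studied in [H-S], and Brill–Noether loci are related to the Hilbert scheme of the blowup in [CGOT]. For Theorem 1.3 we use the elementary modifications of [L-Q1, §4]. We encode them in a first-order functional equation, which replaces the multiple sums of [L-Q2]. Everything we need from the works just discussed is proved below.

Section two treats the Gieseker spaces, and section three the Uhlenbeck spaces.

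## 2. The Gieseker factor $\widetilde{\widetilde Z}_a$

In this section we count sheaves on $X$ according to their number of generators at $x_0$. We then recognize the sheaves on $\widetilde X$ as those with the largest possible number of generators.

We begin with standard facts. The polynomial $e$ is additive over finite decompositions into locally closed subsets, multiplicative in Zariski-locally trivial bundles, and preserved by bijective morphisms [D-K]. In particular, all parameter spaces may be taken reduced. The Grassmannian of $k$-planes in $\mathbb C^s$ has as its polynomial the Gaussian coefficient $\binom sk_t$. With $(p)_i=\prod_{n=1}^i(1-p^n)$, the $q$-binomial theorem and its limiting form [And, Chapters 2 and 3] state that
$$\prod_{i=0}^{s-1}(1+t^iz)=\sum_{k\ge0} t^{\binom k2}\binom sk_tz^k,\qquad \prod_{m\ge0}(1+p^mz)=\sum_{i\ge0}\frac{p^{\binom i2}z^i}{(p)_i}.\tag{2.1}$$

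By a *stable sheaf* on $X$ we mean a torsion-free sheaf of rank $2$ and first Chern class $c_1$ that is slope-stable for $H$. By a *stable sheaf of degree $d$* on $\widetilde X$ we mean a torsion-free sheaf of rank $2$ and first Chern class $\phi^*c_1-dE$ that is slope-stable for $\phi^*H$. Both stability conditions depend only on the restriction to $X-\{x_0\}=\widetilde X-E$. Hence all the constructions below preserve stability.

Since $H\cdot c_1$ is odd, slope-semistability for $H$ or $\phi^*H$ implies slope-stability. The Gieseker spaces in (1.1) therefore parameterize the stable sheaves on $X$ and the stable sheaves of degree $a$ on $\widetilde X$. To check this on $\widetilde X$, note that semistability for all large $r$ gives slope-semistability for $\phi^*H$ in the limit. Conversely, let $V$ be stable and fix an ample $H_{r_0}$. For subsheaves $L\subset V$ of rank one, the classes $2c_1(L)-c_1(V)$ have $\phi^*H$-degree at most $-1$, and their $H_{r_0}$-degrees are bounded above. So $V$ is $H_r$-stable for $r\gg0$.

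These moduli spaces are projective and carry universal sheaves, because $H\cdot c_1$ is odd and $H_r\cdot\tilde c_1$ can be chosen odd [H-L, §§4.3, 4.6]. Stable sheaves have only scalar automorphisms. The discriminant $\Delta=c_2-c_1^2/4$ is unchanged by twisting with a line bundle, and stable sheaves satisfy Bogomolov's inequality $\Delta\ge0$ [H-L, Theorem 3.4.1]. For $\delta\in\frac14\mathbb Z$, let $M(\delta)$ and $\widetilde M_a(\delta)$ be the Gieseker spaces in (1.1) with $\Delta=\delta$; they may be empty.

Put $\gamma(d)=d(d+2)/4$. For $W$ stable on $X$ and $V$ stable of degree $d$ on $\widetilde X$, Riemann–Roch gives
$$\chi(W)=C-\Delta(W),\qquad \chi(V)=C-\Delta(V)-\gamma(d),\tag{2.2}$$
with the same constant $C=2\chi(\mathcal O_X)+c_1^2/4-c_1K_X/2$.

Now let $W$ be stable on $X$. Being torsion-free, it has near $x_0$ a minimal resolution
$$0\to\mathcal O^{s}\xrightarrow{\ \alpha\ }\mathcal O^{s+2}\to W\to0,\qquad \alpha(x_0)=0.$$
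Write $s(W)=s$, and let $\mathbb C_0$ be the skyscraper sheaf at $x_0$. The group $\operatorname{Ext}^i(\mathbb C_0,\mathcal O)$ is $\mathbb C$ for $i=2$ and zero otherwise. Hence
$$\dim\operatorname{Hom}(W,\mathbb C_0)=s(W)+2,\qquad \dim\operatorname{Ext}^1(\mathbb C_0,W)=s(W).\tag{2.3}$$
By semicontinuity, $s$ cuts each $M(\delta)$ into finitely many locally closed strata. On each stratum, the spaces in (2.3) form vector bundles. Define
$$P_s=\sum_\delta e\big(\{W\in M(\delta):s(W)=s\}\big)\,q^\delta,\qquad N_k=\sum_s\binom sk_tP_s.$$
Thus $N_0=G$.

**Lemma 2.4.** *Put $p=t^2q$. For every $k\ge0$,*
$$q^{-\gamma(k)}N_k=G\cdot\sum_{\substack{i,j\ge0\\ i+j=k}}\frac{t^{\frac{(i-j)^2-(i-j)}2}\,q^{\frac{(i-j)^2}4}}{(p)_i\,(p)_j}.$$

*Proof.* We count in two ways the pairs $W'\subset W$ of stable sheaves with $W/W'\cong\mathbb C_0^k$. For such a pair, $\Delta(W')=\Delta(W)+k$.

Given $W$, a pair is a $k$-dimensional quotient of the fiber $W\otimes\mathbb C_0$. Given $W'$, an extension $W$ of $\mathbb C_0^k$ by $W'$ is a linear map $\mathbb C^k\to\operatorname{Ext}^1(\mathbb C_0,W')$. The kernel of this map is $\operatorname{Hom}(\mathbb C_0,W)$, so $W$ is torsion-free exactly when the map is injective. A pair is therefore also a $k$-dimensional subspace of $\operatorname{Ext}^1(\mathbb C_0,W')$.

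Each description parameterizes the pairs by a disjoint union of Grassmann bundles over the strata. The universal extensions define a bijective morphism from the second union to the first. By (2.3),
$$N_k=\sum_s\binom sk_tP_s=q^k\sum_s\binom{s+2}k_tP_s.\tag{2.5}$$

Let $F(z)=\sum_kt^{\binom k2}N_kz^k$. By (2.5) and the first identity in (2.1),
$$F(z)=\sum_sP_s\prod_{i=0}^{s-1}(1+t^iz)=\sum_sP_s\prod_{i=0}^{s+1}(1+t^iqz)=(1+qz)(1+tqz)\,F(pz).$$
Since $F(p^mz)$ tends $q$-adically to $F(0)=G$, it follows that
$$F(z)=G\prod_{m\ge0}(1+p^mqz)(1+p^mtqz).$$
The second identity in (2.1) now gives
$$N_k=G\,t^{-\binom k2}q^k\sum_{i+j=k}\frac{t^j\,p^{\binom i2+\binom j2}}{(p)_i(p)_j}.$$
To finish, substitute $\binom i2+\binom j2=\frac{k^2+(i-j)^2}4-\frac k2$ and $j=\frac{k-(i-j)}2$. ∎

Next we compare sheaves on the two surfaces. Call a sheaf $V$ on $\widetilde X$ *generated* if it is a quotient of the pullback of a coherent sheaf on $X$, or equivalently if $\phi^*\phi_*V\to V$ is onto. For $W$ stable on $X$, put $W^\sharp=\phi^*W/\text{torsion}$. This is a generated stable sheaf.

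**Lemma 2.6.** *Let $V$ be a generated stable sheaf of degree $d$, and let $W=\phi_*V$. Then*
$$W^\sharp\cong V,\qquad R^1\phi_*V=0,\qquad \Delta(W)=\Delta(V)+\gamma(d),\qquad s(W)\ge d.$$

*Proof.* The surjection $\phi^*W\to V$ is an isomorphism off $E$, so $W^\sharp\cong V$. Over an affine neighborhood of $x_0$, the sheaf $V$ is a quotient of a trivial bundle. Since $R^1\phi_*\mathcal O=R^1\phi_*\mathcal O(-E)=0$ and $R^2\phi_*=0$, we get $R^1\phi_*V=R^1\phi_*(V(-E))=0$.

The first vanishing gives $\chi(W)=\chi(V)$, and (2.2) then gives $\Delta(W)$. The second shows that $W$ surjects onto $\phi_*(V|_E)=H^0(V|_E)\otimes\mathbb C_0$. By (2.3) and (2.2),
$$s(W)+2\ \ge\ h^0(V|_E)\ \ge\ \chi(V)-\chi(V(-E))=\gamma(d+2)-\gamma(d)=d+2.\qquad∎$$

**Lemma 2.7.** *Let $W$ be stable on $X$. The degree of $W^\sharp$ is at least $s(W)$. If equality holds, then $W\cong\phi_*W^\sharp$.*

*Proof.* Put $s=s(W)$. The matrix $\phi^*\alpha$ vanishes along $E$, so it extends to an injection $\mathcal O(E)^s\to\mathcal O^{s+2}$. The cokernel agrees with $W$ off $E$, and so defines a sheaf $V$ on all of $\widetilde X$. It satisfies $c_1(V)\cdot E=s$. Since $\phi_*\mathcal O(E)=\mathcal O$ and $R^1\phi_*\mathcal O(E)=0$, we have $\phi_*V\cong W$.

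The torsion subsheaf $T\subset V$ is supported on $E$, so $c_1(T)=\ell E$ with $\ell\ge0$. As $V$ is a quotient of $\phi^*W$ of rank $2$, we have $V/T=W^\sharp$. Thus $W^\sharp$ has degree $s+\ell$.

If $\ell=0$, then $T$ has finite length. But $V$ has a locally free resolution of length one near $E$, so it has positive depth at every closed point of $E$. Hence $T=0$ and $V=W^\sharp$. ∎

**Lemma 2.8.** *Fix $\delta$, and let $k=a+2m$ with $m\gg0$. Then $s\le k$ on $M(\delta+\gamma(k))$, and $V\mapsto\phi_*(V(-mE))$ is a bijective morphism from $\widetilde M_a(\delta)$ to the stratum $s=k$.*

*Proof.* Take $k\ge2\delta$. Let $W\in M(\delta+\gamma(k))$ satisfy $s(W)\ge k$, and let $d$ be the degree of $W^\sharp$. Lemma 2.7 gives $d\ge s(W)\ge k$. On the other hand, $W$ is a subsheaf of finite colength in $\phi_*W^\sharp$. By Lemma 2.6 and Bogomolov's inequality,
$$\delta+\gamma(k)=\Delta(W)\ \ge\ \Delta(\phi_*W^\sharp)=\Delta(W^\sharp)+\gamma(d)\ \ge\ \gamma(d).$$
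Since $\gamma(k+1)-\gamma(k)=(2k+3)/4>\delta$, this forces $d=s(W)=k$. Lemma 2.7 now gives $W\cong\phi_*W^\sharp$, and hence $\Delta(W^\sharp)=\delta$. So $W$ is the image of $W^\sharp(mE)\in\widetilde M_a(\delta)$.

In the other direction, $\mathcal O(-E)$ is $\phi$-ample. By Serre's theorem applied to the universal sheaf, for $m\gg0$ all the sheaves $V(-mE)$ with $V\in\widetilde M_a(\delta)$ are generated. They have degree $k$. By Lemma 2.6, the map $V\mapsto\phi_*(V(-mE))$ is injective and takes values in the locus $s\ge k$ of $M(\delta+\gamma(k))$. Finally, $R^1\phi_*$ vanishes on every $V(-mE)$. So the direct image of the twisted universal sheaf is flat and commutes with base change, and the map is a morphism. ∎

*Proof of Theorem 1.2.* By Lemma 2.8, the coefficient of $q^\delta$ in $q^{-\gamma(k)}N_k$ equals $e(\widetilde M_a(\delta))$ for all large $k\equiv a\pmod2$. Let $k\to\infty$ through such values in Lemma 2.4. Only finitely many values of $d=i-j$ contribute to a given power of $q$, and for fixed $d$ both $i$ and $j$ tend to infinity. Therefore
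$$\widetilde G_a=G\cdot\frac{\sum_{d\in a+2\mathbb Z}t^{(d^2-d)/2}q^{d^2/4}}{\prod_{n\ge1}(1-t^{2n}q^n)^2}.\qquad∎$$

## 3. The Uhlenbeck factor $\widetilde Z_a$

In this section we sort the stable bundles on $\widetilde X$ by their splitting type along $E$. A count of quotient line bundles on $E$ gives a functional equation for their generating series. Its iteration produces the sum in Theorem 1.3 term by term.

A stable bundle $V$ on $\widetilde X$ has *gap* $j\ge0$ if $V|_E\cong\mathcal O_E(b+j)\oplus\mathcal O_E(b)$ for some $b$. Twisting by $\mathcal O(-E)$ preserves the gap and $\Delta$, and raises the degree by $2$. We identify a bundle with its twists by multiples of $E$. Each class then has one representative of degree $0$ or $1$, according to the parity of $j$. Put
$$A_j=\sum_\delta e\big(\{V:\ V\text{ has gap }j,\ \Delta(V)=\delta\}\big)\,q^\delta,\qquad A(z)=\sum_{j\ge0}A_jz^j.$$
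Only finitely many gaps occur for each $\delta$.

If $V|_E$ is trivial, the theorem on formal functions gives $R^1\phi_*(V(-E))=0$. A frame of $V|_E$ then lifts to a frame near $E$, so $V$ is the pullback of the bundle $\phi_*V$. Hence $A_0$ is the generating series of the stable bundles on $X$.

Define the *index* of a quotient line bundle $L$ of $V|_E$ to be $2\deg L-\deg(V|_E)$. For $V$ of gap $j$, let $Q_{j,h}$ be the variety of such quotients of index $h$.

**Lemma 3.1.** *With $\delta_{j0}$ the Kronecker symbol,*
$$\sum_{h\ge0}e(Q_{j,h})\,z^h=\delta_{j0}+t^{j+1}z^j\,\frac{1-z^2}{1-t^2z^2}.$$

*Proof.* A point of $Q_{j,h}$ is a pair $(f,g)$ of binary forms without common zero, of degrees $(h-j)/2$ and $(h+j)/2$, up to a common scalar. If $f=0$, then $g$ is a nonzero constant, so $h=j=0$. This accounts for $\delta_{j0}$.

Otherwise $h=j+2i$ with $i\ge0$. Let $u_i$ be the polynomial of the locus $f\ne0$ in $Q_{j,j+2i}$. If common zeros are allowed, the pairs with $f\neq0$, up to scalar, form a vector bundle of rank $i+j+1$ over $\mathbb P^i$. Factoring out the greatest common divisor gives
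$$t^{i+j+1}e(\mathbb P^i)=\sum_{l=0}^ie(\mathbb P^l)\,u_{i-l}.$$
Put $\zeta(w)=\sum_le(\mathbb P^l)w^l=1/((1-w)(1-tw))$. Then
$$\sum_iu_iw^i=t^{j+1}\frac{\zeta(tw)}{\zeta(w)}=t^{j+1}\frac{1-w}{1-t^2w}.\qquad∎$$

**Lemma 3.2.** *The series $A(z)$ satisfies*
$$A(z)=(1+q^{1/4}z)\,A_0+tq^{1/4}z\,\frac{1-qz^2}{1-t^2qz^2}\,A(tq^{1/2}z).$$

*Proof.* Consider pairs $(V,L)$, where $V$ is a stable bundle and $L$ is a quotient line bundle of $V|_E$. Let $d$ be the degree of $V$ and $h$ the index of $L$. Then $V'=\ker(V\to L)$ is a stable bundle of degree $d+1$. The sheaf $L'=V'/V(-E)=\ker(V|_E\to L)$ is a quotient line bundle of $V'|_E$, of index $-h-1$. Since $\chi(V)-\chi(V')=\deg L+1$, formula (2.2) gives
$$\Delta(V')=\Delta(V)+(2h+1)/4.$$
Applied to $(V',L')$, the same construction returns $(V,L)\otimes\mathcal O(-E)$. So it is an involution on pairs up to twist.

Let $h\ge0$. A bundle has a quotient of index $-h-1$ exactly when its gap is $h+1$, and that quotient is then unique. Hence $(V,L)\mapsto V'$ is a bijection from the pairs of index $h$ to the bundles of gap $h+1$. It is a morphism, since the kernel can be taken in families.

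On the stratum of gap $j$, Grauert's theorem shows that the restriction of the universal bundle to $E$ is isomorphic to $\mathcal O_E(b+j)\oplus\mathcal O_E(b)$, Zariski-locally on the base. So the pairs of index $h$ form a Zariski-locally trivial bundle over this stratum, with fiber $Q_{j,h}$. Therefore
$$A_{h+1}=q^{(2h+1)/4}\sum_je(Q_{j,h})\,A_j\qquad(h\ge0).$$
Multiply by $z^{h+1}$, sum over $h$, and apply Lemma 3.1 with $q^{1/2}z$ in place of $z$. ∎

*Proof of Theorem 1.3.* Let $\epsilon=\pm1$ and $B_k=A(\epsilon t^kq^{k/2})$. Lemma 3.2 says that
$$B_k=\big(1+\epsilon t^kq^{(2k+1)/4}\big)A_0+\epsilon t^{k+1}q^{(2k+1)/4}\,\frac{\Pi_{k+1}}{\Pi_k}\,B_{k+1}.$$
Start from $B_0$ and substitute repeatedly. The remainder after $k$ steps is divisible by $q^{k^2/4}$, so
$$\begin{aligned}A(\epsilon)&=A_0\sum_{k\ge0}\epsilon^kt^{k(k+1)/2}q^{k^2/4}\,\Pi_k\big(1+\epsilon t^kq^{(2k+1)/4}\big)\\&=A_0\sum_{k\ge0}\epsilon^kt^{k(k+1)/2}q^{k^2/4}\big(\Pi_k+t^{-1}\Pi_{k-1}\big).\end{aligned}$$
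Separating the even and odd parts, we find that the stable bundles of degree $a$ have generating series
$$\sum_{j\equiv a\ (2)}A_j=A_0\sum_{\substack{k\ge0\\k\equiv a\ (2)}}t^{k(k+1)/2}q^{k^2/4}\big(\Pi_k+t^{-1}\Pi_{k-1}\big).\tag{3.3}$$

It remains to add the boundary. Under the density hypothesis, J. Li's construction ([LiJ]; see also [H-L, §8.2]) presents the Uhlenbeck space as the image of the Gieseker space under a morphism. Two sheaves have the same image exactly when their double duals are isomorphic and their quotients $W^{**}/W$ define the same $0$-cycle. Thus the points of the Uhlenbeck space correspond bijectively to pairs consisting of a stable bundle and an effective $0$-cycle, with $c_2$ and the length adding up to $n$.

The graph of this bijection is constructible, being the image of the relative Quot schemes of finite-length quotients of the universal bundles. So the bijection preserves $e$. Writing $S(Y)=\sum_ie(\operatorname{Sym}^iY)\,q^i$, we obtain
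$$U=S(X)\,A_0,\qquad \widetilde U_a=S(\widetilde X)\sum_{j\equiv a\ (2)}A_j.\tag{3.4}$$

The series $S$ is multiplicative over decompositions into locally closed subsets. The surface $\widetilde X$ decomposes into $X-\{x_0\}$, a point and $\mathbb A^1$, and $\operatorname{Sym}^i\mathbb A^1\cong\mathbb A^i$. Hence $S(\widetilde X)=S(X)/(1-tq)$. The theorem follows from (3.3) and (3.4). ∎

*Remark 3.5.* We have used only the three properties of $e$ listed in section two, together with $e(\mathbb A^1)=t$. Both theorems therefore hold, with the same proofs, in the Grothendieck ring of complex varieties, where $t$ is the class of $\mathbb A^1$.
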